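# The $D_6^{(1)}$ symmetry of an elliptic Painlevé equation, by one Noether inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carstea, Dzhamay and Takenawa proved that the subgroup of $W(E_8^{(1)})$ preserving the constraints $e_1+e_2=e_5+e_6$ and $e_3+e_4=e_7+e_8$ is the extended affine Weyl group $\widetilde W(D_6^{(1)})$. We give a short elementary proof by descent. The constraints yield a one-line inequality of Noether type, which replaces all the structure theory of root lattices in the original argument. The same descent works for any number of blown-up points.

## 1. The theorem

Let $\Lambda$ be the Picard lattice of $\mathbb P^1\times\mathbb P^1$ blown up at eight points. It has a basis $H_x,H_y,E_1,\dots,E_8$, with $H_x\cdot H_y=1$, $E_i^2=-1$ and all other products zero. The anticanonical class is $\delta=2H_x+2H_y-\sum E_i$. The reflection in a class $\alpha$ of square $-2$ is $v\mapsto v+(v\cdot\alpha)\alpha$. Maps are composed from right to left.

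The group $W(E_8^{(1)})$ is generated by the permutations of the $E_i$ and the reflections in $H_x-H_y$ and $H_y-E_1-E_2$. It fixes $\delta$.

The parameters $h_x,h_y,e_1,\dots,e_8$ of the elliptic Painlevé equation lie in an elliptic curve $\mathbb T$. They are the values on the basis of a homomorphism $\chi:\Lambda\to\mathbb T$, and an isometry $g$ acts on them by $\chi\mapsto\chi\circ g$. We consider the constraints

$$e_1+e_2=e_5+e_6,\qquad e_3+e_4=e_7+e_8. \tag{1}$$

Put

$$\begin{gathered}
\beta_0=E_1-E_2,\qquad \beta_1=E_5-E_6,\qquad \beta_5=E_3-E_4,\qquad \beta_6=E_7-E_8,\\
\beta_2=H_y-E_1-E_5,\qquad \beta_3=H_x-H_y,\qquad \beta_4=H_y-E_3-E_7 .
\end{gathered}$$

These classes are linearly independent and have square $-2$. They satisfy
$$\delta=\beta_0+\beta_1+2\beta_2+2\beta_3+2\beta_4+\beta_5+\beta_6,$$
and their intersection graph is the Dynkin diagram $D_6^{(1)}$:

```
β0                β5
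  \              /
   β2 -- β3 -- β4
  /              \
β1                β6
```

So the reflections $s_i$ in the $\beta_i$ generate the affine Weyl group $W(D_6^{(1)})$. Let $\Omega$ be the group generated by the permutations
$$\sigma_1=(E_1E_3E_5E_7)(E_2E_4E_6E_8),\qquad \sigma_2=(E_1E_5)(E_2E_6).$$

Finally, let $f=\varphi^*$ be the pull-back by the deautonomized QRT map $\varphi$ of [CDT]. Writing $E_{3478}=E_3+E_4+E_7+E_8$, and similarly for other sums, it is

$$\begin{gathered}
H_x\mapsto 2H_x+H_y-E_{3478},\qquad H_y\mapsto H_x,\\
(E_1,\dots,E_8)\mapsto(H_x-E_3,\ H_x-E_4,\ E_2,\ E_1,\ H_x-E_7,\ H_x-E_8,\ E_6,\ E_5).
\end{gathered}\tag{2}$$

**Theorem 1** (Carstea–Dzhamay–Takenawa [CDT, §4.1]).

**(a)** *The subgroup of $W(E_8^{(1)})$ preserving (1) is*
$$\widetilde W(D_6^{(1)})=\Omega\ltimes W(D_6^{(1)}).$$
*The group $\Omega$ is dihedral of order 8. It is identified with the full automorphism group of the diagram by $\sigma_1=(\beta_0\beta_5\beta_1\beta_6)(\beta_2\beta_4)$ and $\sigma_2=(\beta_0\beta_1)$.*

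**(b)** *The map $f$ is not a translation on the span of the $\beta_i$, but $f^2$ is. They send $(\beta_0,\dots,\beta_6)$ to*
$$(-\beta_5,\ -\beta_6,\ -\beta_3-\beta_4,\ \beta_3+2\beta_4+\beta_5+\beta_6,\ \beta_0+\beta_1+\beta_2+\beta_3,\ -\beta_0,\ -\beta_1)$$
*and to $(\beta_0,\dots,\beta_6)+(0,0,-1,1,0,0,0)\delta$, respectively. On all of $\Lambda$,*
$$f=\sigma_1^3\,s_6s_5s_3\,s_2s_1s_0\,s_2s_1s_0,\qquad f^2=\sigma_1^2\,s_3s_4s_6\,s_5s_4s_3\,s_2s_1s_0\,s_2 .$$

Two details differ from the arXiv text of [CDT]. There $\sigma_2$ is given both as $(\beta_0\beta_1)$ and as $(E_1E_5)(E_2E_6)(E_3E_7)(E_4E_8)$. The second expression equals $\sigma_1^2$, so it is a misprint, corrected above. Also, the two words in (b) are labelled there as push-forwards. With our composition convention they are the pull-backs, and the push-forwards are their inverses.

## 2. Previous work and what is new

The difficulty in Theorem 1 is to show that there are no symmetries other than the listed ones. The only proof I know in the literature is the original one. Let
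$$\gamma_1=E_1+E_2-E_5-E_6,\qquad \gamma_2=E_3+E_4-E_7-E_8 .$$
That proof has three stages.

1. It expresses the nine simple roots of $E_8^{(1)}$ as rational combinations of the $\beta_i$ and $\gamma_j$, and shows that a symmetry preserves the lattice spanned by the $\beta_i$.
2. It invokes the description of the full isometry group of an affine root lattice [K, §5.10].
3. It uses congruences modulo 2 and 4 to show that a symmetry is determined by its action on the $\beta_i$.

There is also general machinery for problems of this kind. Shi [S] applies the Brink–Howlett theory of normalizers [BH] to discrete Painlevé equations. Dyer and Lehrer [DL] describe pointwise stabilizers of affine root subsystems, using the decomposition into translations and a finite Weyl group, and the stabilizer theorem for finite reflection groups. Symmetry groups for other parameter constraints are computed in [AHJN], [DSSW] and [DFS].

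**What is new** is the proof in Section 3. It works throughout in the basis $H_x,H_y,E_i$ and quotes no results. It needs no change of basis, no theorem on isometries of root lattices or on stabilizers in reflection groups, and no congruences. Its core is inequality (5). Section 5 shows that the same descent applies to any number of points, where the Weyl groups are in general of indefinite type.

The idea of lowering the degree of a class by reflections goes back to Noether's work on plane Cremona transformations; see [D, Chapter 7]. In the classical argument one reflects at the points of largest multiplicity, which would usually destroy (1). The observation here is that the constraints force a stronger inequality, so that the reflections preserving them already suffice.

## 3. Proof of Theorem 1(a)

Let $G_0$ be the group of isometries of $\Lambda$ that fix $\delta$, $\gamma_1$ and $\gamma_2$. Every $\beta_i$ is orthogonal to these three classes, so $W(D_6^{(1)})\subseteq G_0$.

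**Proposition.** $G_0=W(D_6^{(1)})$.

*Proof.* Let $g\in G_0$ and write
$$g(H_x+H_y)=aH_x+bH_y-\sum m_iE_i .$$
Like $H_x+H_y$, this class is orthogonal to $\gamma_1$ and $\gamma_2$, has product $4$ with $\delta$, and has square $2$. Hence

$$\begin{gathered}
A:=m_1+m_2=m_5+m_6,\qquad B:=m_3+m_4=m_7+m_8,\\
A+B=a+b-2,\qquad \sum m_i^2=2ab-2 .
\end{gathered}\tag{3}$$

*Step 1: the $m_i$ are nonnegative.* If $v=pH_x+qH_y-\sum n_jE_j$ is orthogonal to $\delta$, then $\sum n_j=2(p+q)$, and so
$$v^2=-\frac{(p-q)^2}{2}-\sum_j\Big(n_j-\frac{p+q}{4}\Big)^2 .$$
Thus $v^2<0$ unless $v$ is proportional to $\delta$.

Take $v=C-2E_i$, where $C$ is $gH_x$ or $gH_y$. This class is orthogonal to $\delta$. It is not proportional to $\delta$, because $C$ and $\delta$ are orthogonal to both $\gamma_j$ and $E_i$ is not. Therefore $-4\,C\cdot E_i-4=v^2<0$. By integrality,

$$gH_x\cdot E_i\ge0,\qquad gH_y\cdot E_i\ge 0. \tag{4}$$

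The sum of these two numbers is $m_i$.

*Step 2: descent.* By Step 1, we may replace $g$ by an element of the coset $W(D_6^{(1)})\,g$ for which $\sum m_i$ is least. The reflections $s_3,s_0,s_1,s_5,s_6$ merely swap coefficients, so we may also assume
$$a\le b,\qquad m_1\ge m_2,\quad m_5\ge m_6,\quad m_3\ge m_4,\quad m_7\ge m_8 .$$
Applying $s_2$ adds $2(a-m_1-m_5)$ to $\sum m_i$, so minimality gives $m_1+m_5\le a$. Likewise $s_4$ gives $m_3+m_7\le a$. In particular $a\ge0$.

Now $m_1^2+m_2^2\le m_1A$ and $m_5^2+m_6^2\le m_5A$, and similarly for the other two pairs. So by (3),

$$\boxed{\,2ab-2=\sum m_i^2\le (m_1+m_5)A+(m_3+m_7)B\le a(a+b-2)\le 2ab-2a.\,}\tag{5}$$

Hence $a\le1$. Then one of $m_1,m_5$ is zero, so $A=0$. Likewise $B=0$. Thus every $m_i$ is zero.

*Step 3: conclusion.* By (4), both $gH_x$ and $gH_y$ now have the form $pH_x+qH_y$. They have square $0$ and product $2$ with $\delta$, so $pq=0$ and $p+q=1$. Replacing $g$ by $s_3g$ if necessary, we may assume that $g$ fixes $H_x$ and $H_y$.

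Then each $gE_i$ lies in $\bigoplus\mathbb ZE_j$, has square $-1$ and has product $1$ with $\delta$. So $g$ permutes the $E_i$. Since it fixes $\gamma_1$ and $\gamma_2$, it preserves each of the pairs $\{E_1,E_2\}$, $\{E_5,E_6\}$, $\{E_3,E_4\}$, $\{E_7,E_8\}$. Hence $g\in\langle s_0,s_1,s_5,s_6\rangle$. ∎

*Proof of Theorem 1(a).* The constraints say that $\chi$ vanishes on $\Gamma=\mathbb Z\gamma_1+\mathbb Z\gamma_2$. Since $\Lambda/\Gamma$ is free, a very general such $\chi$ has kernel exactly $\Gamma$. So $g$ preserves (1) if and only if $g\Gamma\subseteq\Gamma$. We have $\gamma_1^2=\gamma_2^2=-4$ and $\gamma_1\cdot\gamma_2=0$. The condition therefore says that $g$ induces one of the eight symmetries of the square with vertices $\gamma_1,\gamma_2,-\gamma_1,-\gamma_2$.

Place the ordered pairs $(E_1,E_2)$, $(E_3,E_4)$, $(E_5,E_6)$, $(E_7,E_8)$ at these vertices, in this order. Then $\sigma_1$ acts on both the pairs and the vertices as a quarter turn, and $\sigma_2$ as a reflection. So $\Omega$ maps isomorphically onto the symmetry group of the square.

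Consequently, the isometries that fix $\delta$ and preserve (1) form the group $\Omega\ltimes G_0$. By the Proposition this is $\Omega\ltimes W(D_6^{(1)})$. It lies in $W(E_8^{(1)})$, since each generator is a permutation of the $E_i$ or the reflection in $H_x-H_y$ or in some $H_y-E_i-E_j$.

The stated action of $\sigma_1,\sigma_2$ on the $\beta_i$ is read off from the definitions. The leaves $\beta_0,\beta_5,\beta_1,\beta_6$ are permuted like the vertices of the square, so $\Omega$ gives all eight automorphisms of the diagram. ∎

## 4. Proof of Theorem 1(b)

This part is a direct calculation. By (2), $f$ sends $\beta_0,\beta_1,\beta_5,\beta_6$ to $-\beta_5,-\beta_6,-\beta_0,-\beta_1$, and
$$f\beta_2=-H_x+E_3+E_7,\qquad f\beta_3=H_x+H_y-E_{3478},\qquad f\beta_4=H_x-E_2-E_6 .$$
These are the stated images. Applying $f$ again gives $f^2\beta_2=\beta_2-\delta$ and $f^2\beta_3=\beta_3+\delta$, with the other $\beta_i$ fixed. A translation fixes each $\beta_i$ modulo $\delta$, so $f$ is not one.

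For the two words, put
$$t=s_1s_0,\qquad t'=s_6s_5,\qquad r=s_2\,ts_2t,\qquad r'=s_4\,t's_4t'.$$
Then $r$ is the product of the reflections in the orthogonal classes $H_y-E_1-E_5$ and $H_y-E_2-E_6$. The first word is $\sigma_1^{-1}t's_3r$, and it acts as follows.

| class | apply $r$ | then $t's_3$ | then $\sigma_1^{-1}$ |
|---|---|---|---|
| $H_x$ | $H_x+2H_y-E_{1256}$ | $2H_x+H_y-E_{1256}$ | $2H_x+H_y-E_{3478}$ |
| $H_y$ | $H_y$ | $H_x$ | $H_x$ |
| $E_1,\ E_2$ | $H_y-E_5,\ H_y-E_6$ | $H_x-E_5,\ H_x-E_6$ | $H_x-E_3,\ H_x-E_4$ |
| $E_3,\ E_4$ | $E_3,\ E_4$ | $E_4,\ E_3$ | $E_2,\ E_1$ |
| $E_5,\ E_6$ | $H_y-E_1,\ H_y-E_2$ | $H_x-E_1,\ H_x-E_2$ | $H_x-E_7,\ H_x-E_8$ |
| $E_7,\ E_8$ | $E_7,\ E_8$ | $E_8,\ E_7$ | $E_6,\ E_5$ |

The last column is (2), which proves the formula for $f$.

Conjugation by $\sigma_1$ fixes $s_3$, exchanges $t$ with $t'$, and exchanges $r$ with $r'$. The involution $t$ commutes with $s_3$, $t'$ and $r'$. It also commutes with $r$, because it exchanges the two classes defining $r$. Hence
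$$f^2=\sigma_1^{-2}\,(ts_3r')(t's_3r)=\sigma_1^2\,s_3(r't')\,s_3(rt)=\sigma_1^2\,s_3(s_4t's_4)\,s_3(s_2ts_2),$$
which is the second word. ∎

## 5. Any number of points

This section is not needed for Theorem 1. Define $\Lambda$, $\delta$ and a group $W_n$ as in Section 1, with $n$ classes $E_i$ in place of eight. Partition $\{1,\dots,n\}$ into nonempty sets $I_1,J_1,\dots,I_k,J_k$, and put
$$\gamma_j=\sum_{i\in I_j}E_i-\sum_{i\in J_j}E_i .$$

**Theorem 2.** *The subgroup of $W_n$ fixing $\gamma_1,\dots,\gamma_k$ is generated by the reflections in the following classes:*

- $H_x-H_y$;
- $H_y-E_{\min I_j}-E_{\min J_j}$, *for* $1\le j\le k$;
- $E_i-E_{i'}$, *for consecutive elements $i<i'$ of one of the $2k$ sets.*

*Proof.* The listed reflections lie in $W_n$ and fix every $\gamma_j$. For the converse, only Step 1 of the Proposition used $n=8$, so we first prove (4) for all $g\in W_n$.

The group $W_n$ is a Coxeter group with simple roots $H_x-H_y$, $H_y-E_1-E_2$ and $E_i-E_{i+1}$. Let $g=\rho_1\cdots\rho_l$ be a reduced word, where $\rho_u$ is the reflection in the simple root $\alpha_u$. We use the standard fact that each $\rho_1\cdots\rho_{u-1}\alpha_u$ is then a nonnegative combination of simple roots [H, §5.4]. We have
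$$gH_y=H_y+\sum_u (H_y\cdot\alpha_u)\,\rho_1\cdots\rho_{u-1}\alpha_u .$$
Both $H_y$ and $E_n$ have nonnegative product with every simple root, so $gH_y\cdot E_n\ge0$ for all $g\in W_n$. Since $H_x\in W_nH_y$ and $E_i\in W_nE_n$, (4) follows.

Now let $g$ fix every $\gamma_j$, and define $a,b,m_i$ as before. Then
$$A_j:=\sum_{i\in I_j}m_i=\sum_{i\in J_j}m_i,\qquad \sum_j A_j=a+b-2 .$$
Minimize $\sum m_i$ as in Step 2, using the listed reflections. We may assume that $a\le b$ and that the $m_i$ are nonincreasing on each of the $2k$ sets. Minimality gives $m_{\min I_j}+m_{\min J_j}\le a$. Hence
$$2ab-2=\sum m_i^2\le\sum_j\big(m_{\min I_j}+m_{\min J_j}\big)A_j\le a(a+b-2)\le 2ab-2a .$$
So $a\le1$, and every $A_j$ vanishes as before. As in Step 3, after swapping $H_x$ and $H_y$ if necessary, $g$ is a permutation of the $E_i$ preserving each of the $2k$ sets. Such a permutation is a product of the listed transpositions. ∎

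For $n=8$ and $|I_j|=|J_j|$, the size patterns $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1,1,1,1)$ give the diagrams $E_7^{(1)}$, $E_6^{(1)}$, $D_6^{(1)}$, $D_5^{(1)}$, $D_4^{(1)}$, respectively.
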